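\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\laplace}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Arg}{Arg}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{First passage times for symmetric L\'evy processes}
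\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tau_x$ be the first passage time of a symmetric L\'evy process over a level $x>0$. Kwa\'snicki, Ma{\l}ecki and Ryznar found an integral formula for $\pr(\tau_x>t)$ and its $t$-derivatives, assuming completely monotone jumps and two further conditions. We prove it for all $t,x>0$ whenever the L\'evy--Khintchine exponent has a continuous positive derivative on $(0,\infty)$, and so for every subordinate Brownian motion. For a general symmetric process such a formula may fail, but a version with a rotated path of integration always holds. As a consequence, $\tau_x$ always has a real-analytic density, and all derivatives of $\pr(\tau_x>t)$ satisfy estimates and asymptotic formulae with constants independent of the process.
\end{abstract}

\maketitle

\section{Introduction}

This article removes the main restrictions from the results of Kwa\'snicki, Ma{\l}ecki and Ryznar~\cite{kmr} on the first passage time
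\[
 \tau_x=\inf\{t\ge0:X_t\ge x\},\qquad x>0,
\]
of a symmetric L\'evy process $X_t$. Those results are an integral formula, estimates and asymptotics for the derivatives of $\pr(\tau_x>t)$ in $t$. They also describe the supremum $M_t=\sup_{s\le t}X_s$, because $\pr(\tau_x>t)=\pr(M_t<x)$. Our only standing hypothesis is the following.

\begin{assumption}
The process $X_t$ is a one-dimensional symmetric L\'evy process, started at $0$ and not identically zero. Compound Poisson processes are allowed.
\end{assumption}

We write $\Psi(\xi)=\psi(\xi^2)$ for the L\'evy--Khintchine exponent, $\Psi^*(\xi)=\sup_{[0,\xi]}\Psi$, and $\laplace$ for the Laplace transform. For $\re\xi>0$ and $z\in\C\setminus(-\infty,0]$, let
\[
 \ph(\xi,z)=\exp\left(-\frac1\pi\int_0^\infty\frac{\xi\log(1+\Psi(\zeta)/z)}{\xi^2+\zeta^2}\,d\zeta\right).
\]
The theorem of Baxter and Donsker~\cite{bd} says that for $z>0$ the function
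\begin{equation}\label{eq:bd}
 u_z(x)=z\int_0^\infty e^{-zt}\pr(\tau_x>t)\,dt
 \qquad\text{satisfies}\qquad
 \laplace u_z(\xi)=\frac{\ph(\xi,z)}{\xi}.
\end{equation}
For increasing $\Psi$, the transform in $t$ was inverted in~\cite{kmr:sup}. Both transforms were inverted in~\cite{kmr} when $\psi$ is a complete Bernstein function, that is, when the L\'evy measure has a completely monotone density on $(0,\infty)$. The answer involves the generalised eigenfunctions $F_\lambda$ of the process killed outside $(0,\infty)$, found by Kwa\'snicki~\cite{k:spec}. They are determined by
\begin{equation}\label{eq:lf}
 \laplace F_\lambda(\xi)=\frac{\lambda}{\lambda^2+\xi^2}\exp\left(\frac1\pi\int_0^\infty\frac{\xi}{\xi^2+\zeta^2}\log\frac{\psi'(\lambda^2)(\lambda^2-\zeta^2)}{\psi(\lambda^2)-\psi(\zeta^2)}\,d\zeta\right),\quad\xi>0.
\end{equation}
The main theorem of~\cite{kmr} (Theorem~1.6; we use the numbering of the arXiv version) is formula~\eqref{eq:fpt} below. It is proved there for $t>t_0$ ($t\ge t_0$ if $n=0$), provided that $\psi$ is a complete Bernstein function and
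\begin{equation}\label{eq:old}
 \sup_{\xi>0}\frac{\xi|\psi''(\xi)|}{\psi'(\xi)}<2,\qquad
 \int_1^\infty\sqrt{\frac{\psi'(\lambda^2)}{\psi(\lambda^2)}}\,e^{-t_0\psi(\lambda^2)}d\lambda<\infty.
\end{equation}
Later, Chaumont and Ma{\l}ecki~\cite{cm} treated entrance laws and densities of suprema, again for complete Bernstein functions obeying a growth condition. Asymmetric analogues are due to Kuznetsov and Kwa\'snicki~\cite{kk} for stable processes, and to Kwa\'snicki~\cite{k:sup} for processes with completely monotone jumps, under conditions on the exponent at zero and at infinity.

We replace complete monotonicity and both conditions in~\eqref{eq:old} by
\begin{equation}\label{eq:mon}
 \Psi\text{ has a continuous, strictly positive derivative on }(0,\infty).
\end{equation}
This is essentially what is needed to write down~\eqref{eq:lf}. It holds for \emph{every} subordinate Brownian motion, since then $\psi$ is a non-zero Bernstein function.

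\begin{theorem}\label{th:fpt}
Suppose that~\eqref{eq:mon} holds. For each $\lambda>0$ there is a unique continuous function $F_\lambda$ on $(0,\infty)$ satisfying~\eqref{eq:lf}. For all $n\ge0$ and all $t,x>0$,
\begin{equation}\label{eq:fpt}
 (-1)^n\frac{d^n}{dt^n}\pr(\tau_x>t)=\frac2\pi\int_0^\infty\sqrt{\frac{\psi'(\lambda^2)}{\psi(\lambda^2)}}\,(\psi(\lambda^2))^ne^{-t\psi(\lambda^2)}F_\lambda(x)\,d\lambda.
\end{equation}
The integral converges absolutely over bounded intervals, and as an improper integral at infinity.
\end{theorem}

Absolute convergence at infinity can fail (Subsection~\ref{ss:sbm}). It is natural to ask whether some formula like~\eqref{eq:fpt} holds with no hypothesis at all. The answer is negative, but it becomes positive once the path of integration is moved off the spectrum.

\begin{theorem}\label{th:general}
\begin{enumerate}
\item[(a)] For every $x>0$, the function $z\mapsto u_z(x)$ extends holomorphically to $\C\setminus(-\infty,0]$, and $t\mapsto\pr(\tau_x>t)$ extends holomorphically to $\re t>0$. For $\theta\in(\pi/2,\pi)$, $n\ge0$ and $t>0$, we have the absolutely convergent representation
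\begin{equation}\label{eq:ray}
 \frac{d^n}{dt^n}\pr(\tau_x>t)=\frac1\pi\im\int_0^{e^{i\theta}\infty}z^{n-1}e^{tz}u_z(x)\,dz.
\end{equation}
\item[(b)] There is a symmetric compound Poisson process for which no signed Radon measure $\gamma$ on $(0,\infty)$ satisfies $\pr(\tau_1>t)=\int_0^\infty e^{-ts}\gamma(ds)$ for all $t>0$, even if the integral is improper at both ends.
\end{enumerate}
\end{theorem}

Formula~\eqref{eq:fpt} is the limiting case $\theta=\pi$ of~\eqref{eq:ray}. For estimates, \eqref{eq:ray} is more useful, and it gives results for all symmetric processes. Let
\[
 V(x)=\lim_{r\to0^+}\frac{u_r(x)}{\sqrt r}.
\]
This is the left-continuous renewal function of the ascending ladder-height process, suitably normalised; see~\cite{kmr:sup}. By Proposition~\ref{prop:v} below, it is comparable with $1/\sqrt{\Psi^*(1/x)}$.

\begin{theorem}\label{th:est}
There is an absolute constant $C$ such that for all $n\ge0$ and $t,x>0$,
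\begin{align}
 \left|(-1)^n\frac{d^n}{dt^n}\pr(\tau_x>t)-\frac{\Gamma(n+1/2)}{\pi}\,\frac{V(x)}{t^{n+1/2}}\right|&\le\frac{C2^nn!}{t^n}\,\frac{V(x)^2}{t},\label{eq:large}\\
 \left|\frac{d^n}{dt^n}\pr(\tau_x\le t)\right|&\le\frac{C2^nn!}{t^n}\,\frac{t}{V(x)^2}.\label{eq:small}
\end{align}
\end{theorem}

\begin{corollary}\label{cor:est}
There are positive constants $C_1(n)$, $C_2(n)$, $C_3(n)$, depending only on $n\ge0$, such that
\[
 \frac{C_1(n)}{t^{n+1/2}\sqrt{\Psi^*(1/x)}}\le(-1)^n\frac{d^n}{dt^n}\pr(\tau_x>t)\le\frac{C_2(n)}{t^{n+1/2}\sqrt{\Psi^*(1/x)}}.
\]
The upper bound holds for all $t,x>0$, and the lower bound when $t\Psi^*(1/x)\ge C_3(n)$. Furthermore, uniformly over all processes,
\[
 \frac{t^{n+1/2}}{V(x)}\,\frac{d^n}{dt^n}\pr(\tau_x>t)\to\frac{(-1)^n\Gamma(n+1/2)}{\pi}\qquad\text{as }t\Psi^*(1/x)\to\infty.
\]
\end{corollary}

\begin{remark}
\begin{enumerate}
\item[(a)] The two-sided estimate was obtained in Theorem~1.7 of~\cite{kmr} for complete Bernstein functions with $\varrho=\sup_{\xi>0}\xi|\psi''(\xi)|/\psi'(\xi)<1$, with $C_3$ depending on $\varrho$. The limit was found in Theorem~1.8 there for unbounded complete Bernstein functions satisfying~\eqref{eq:old}, either as $t\to\infty$ or, under regular variation, as $x\to0^+$.
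\item[(b)] For $n=0$ the two-sided estimate is essentially that of~\cite{kmr:sup}, and the limit for fixed $x$ goes back to Greenwood and Novikov~\cite{gn}. Doney and Rivero~\cite{dr} proved local asymptotics for the law of $\tau_x$ in the domain of attraction of a stable law. Their results, like those of~\cite{kk,k:sup}, allow asymmetry, which we do not treat.
\item[(c)] The order of the error in~\eqref{eq:large} is optimal already for $n=0$ (Subsection~\ref{ss:sharp}). Brownian motion shows that~\eqref{eq:small} has no matching lower bound in general.\qed
\end{enumerate}
\end{remark}

\begin{remark}
The proofs do not use estimates of eigenfunctions. The main tool is a functional calculus for symmetric probability measures, in a norm which controls distribution functions. Its closest precursors are the inequalities of Arak~\cite{arak} and Zaitsev~\cite{zaitsev}, proved by the method of triangular functions; see~\cite{gz} for an overview. For example, the Kolmogorov distance between $\mu^{*n}$ and $\mu^{*(n+2)}$ is at most $C/n$ for every symmetric probability measure $\mu$. Our construction was suggested by these results, by Pisier's theorem on holomorphic convolution semigroups~\cite{pisier} and by the spaces of Pisier and Xu~\cite{px}, although it relies on none of them. It borrows two classical devices: the logarithmic bound for triangular truncation of matrices~\cite{kp}, and functional calculus based on polynomial growth of $e^{is\mu}$~\cite{dixmier}.\qed
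\end{remark}

The article is organised as follows. Section~\ref{sec:pre} collects facts from fluctuation theory. The functional calculus is built in Section~\ref{sec:alg}, and it is used in Section~\ref{sec:u} to extend and estimate $u_z(x)$. In Section~\ref{sec:f} we obtain $F_\lambda(x)$ from the boundary values of $u_z(x)$. Section~\ref{sec:fpt} contains the proofs of the main results, except for Theorem~\ref{th:general}(b), which is the last of the examples in Section~\ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

Constants denoted by $C$, $C(\theta)$, etc.\ depend only on the indicated parameters, and never on the process. Constants denoted by $c$ may depend on all data fixed at the given moment. Powers and exponentials of measures refer to convolution, and $\hat\mu(\zeta)=\int e^{i\zeta y}\mu(dy)$.

\subsection{Exponential times}

For $r>0$, let $\sigma_r$ and $m_r$ be the laws of $X$ and $M$ at an independent exponential time with rate $r$. Then
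\[
 \hat\sigma_r=\frac{r}{r+\Psi},\qquad\laplace m_r(\xi)=\ph(\xi,r),\qquad u_r(x)=m_r([0,x))>0.
\]
We have $\sigma_r=\rho*\rho$ for a symmetric probability measure $\rho$, namely the law of $X$ at a gamma distributed time with shape $1/2$ and rate $r$.

Let $T_r(x)=1-\sigma_r((-x,x))$. L\'evy's reflection inequality and the standard truncation inequality $T_r(x)\le7x\int_0^{1/x}(1-\hat\sigma_r(\zeta))d\zeta$ give
\begin{equation}\label{eq:levy}
 \tfrac12T_r(x)\le1-u_r(x)\le T_r(x)\le7\Psi^*(1/x)/r.
\end{equation}
Since $\sqrt\Psi$ is subadditive,
\begin{equation}\label{eq:doubling}
 \Psi^*(a\xi)\le(1+a)^2\Psi^*(\xi),\qquad a,\xi>0.
\end{equation}

For a finite complex measure $\mu$ on $\R$, let $\mu^+=\frac12(\ind_{(0,\infty)}+\ind_{[0,\infty)})\mu$. If $\mu$ is symmetric, then
\[
 \laplace\mu^+(\xi)=\frac12\int_\R e^{-\xi|y|}\mu(dy)=\frac1\pi\int_0^\infty\frac{\xi\hat\mu(\zeta)}{\xi^2+\zeta^2}\,d\zeta.
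\]
Comparing Laplace transforms, we find that for $0<s\le r$,
\begin{equation}\label{eq:factor}
 m_s=\sqrt{s/r}\;m_r*\exp(D^+),\qquad D=\int_s^r\sigma_v\,\frac{dv}{v},\qquad\hat D=\log\frac{r+\Psi}{s+\Psi}.
\end{equation}

\subsection{The renewal function}

Estimates of the following kind are well known when $X_t$ is not a compound Poisson process~\cite{bgr,kmr:sup}. We include a proof that covers all cases.

\begin{proposition}\label{prop:v}
For $r,x>0$,
\[
 0\le\sqrt r\,V(x)-u_r(x)\le rV(x)^2,\qquad\frac18\le V(x)\sqrt{\Psi^*(1/x)}\le20.
\]
\end{proposition}

\begin{proof}
The function $U(r)=u_r(x)/\sqrt r$ is smooth. By~\eqref{eq:factor} and~\eqref{eq:levy}, for $s<r$,
\[
 1\le\frac{U(s)}{U(r)}\le\exp\bigl(D^+([0,x))\bigr)\le\exp\left(\int_s^r\frac{U(v)}{2\sqrt v}\,dv\right).
\]
Hence $0\le(1/U)'(r)\le1/(2\sqrt r)$. Thus $V(x)\in(0,\infty]$ exists, and
\[
 \frac1{V(x)}\le\frac{\sqrt r}{u_r(x)}\le\frac1{V(x)}+\sqrt r.
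\]
This gives the first assertion, once $V(x)$ is known to be finite.

Take $r=\Psi^*(1/x)/3$, and $\xi\in(0,1/x]$ with $\Psi(\xi)=3r$. Since $1-\cos1<\frac12$, we have $\frac34=1-\hat\sigma_r(\xi)\le\frac12+\frac32T_r(x)$. So $1-u_r(x)\ge1/12$, and $\sqrt r\,V(x)\le11$. For $r=14\Psi^*(1/x)$, \eqref{eq:levy} gives $\sqrt r\,V(x)\ge u_r(x)\ge1/2$.
\end{proof}

\section{Two convolution algebras}\label{sec:alg}

For $N\ge0$, let $\E_N$ be the set of measures
\begin{equation}\label{eq:elem}
 e=\sum_{i,j=1}^{2^N}p_iA_{ij}q_j\,\delta_{a_i+b_j},
\end{equation}
where $a_i,b_j\in\R$, the complex vectors $p,q$ have Euclidean norm at most $1$, and the complex matrix $A$ has operator norm at most $1$. Clearly $\delta_a\in\E_0$ and $|e(\R)|\le1$. Taking tensor products, we see that $\E_N*\E_{N'}\subseteq\E_{N+N'}$.

For $k=0,1,2$, a Borel function $f$ and a finite complex measure $\mu$, define
\[
 [f]_k=\sup_{N\ge0}\,\sup_{e\in\E_N}\frac{|\int f\,de|}{(N+1)^k},\qquad
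 \|\mu\|_k=\sup\left\{\left|\int f\,d\mu\right|:[f]_k\le1\right\}.
\]
Since $\sup|f|\le[f]_k$, the number $\|\mu\|_k$ does not exceed the total variation of $\mu$. The modulation $E_\xi\mu(dy)=e^{i\xi y}\mu(dy)$, $\xi\in\R$, preserves each $\E_N$, and hence it preserves $\|\mu\|_k$.

\begin{proposition}\label{prop:alg}
We have $\|\mu*\mu'\|_k\le\|\mu\|_k\|\mu'\|_k$. If $J$ is $\R$, or an open or closed half-line, then $[\ind_Jf]_{k+1}\le[f]_k$ for $k=0,1$. In particular,
\[
 |\mu(J)|\le\|\mu\|_1,\qquad\|\mu^+\|_1\le\|\mu\|_2.
\]
\end{proposition}

\begin{proof}
Let $[f]_k\le1$, and write $f_\mu(y)=\int f(y+y')\mu(dy')$. For $e\in\E_N$ we have $[f_e]_k\le(N+1)^k$, because $N+N'+1\le(N+1)(N'+1)$. Since $\int f_\mu\,de=\int f_e\,d\mu$, it follows that $[f_\mu]_k\le\|\mu\|_k$. Integrating $f_\mu$ against $\mu'$ proves the first claim.

For the second one, we show that if $e$ is given by~\eqref{eq:elem}, then $\ind_Je$ is a sum of $N+1$ elements of $\E_N$. Order the $b_j$ so that each set $\{j:a_i+b_j\in J\}$ is an initial segment of $\{1,\dots,2^N\}$. By binary expansion, this segment is a disjoint union of dyadic blocks, with at most one block of each length $2^l$, $0\le l\le N$. Define $A^{(l)}$ by keeping in each row of $A$ only the entries in the block of length $2^l$, if there is one. Dyadic blocks of equal length are equal or disjoint. So, up to a permutation of rows, $A^{(l)}$ is a direct sum of submatrices of $A$ and a zero matrix, and its norm is at most $1$. As $\sum_lA^{(l)}_{ij}=A_{ij}\ind_J(a_i+b_j)$, the claim follows.

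The last two inequalities follow by duality, using $[1]_0=1$ for the first one.
\end{proof}

For $k=1,2$, let $\A_k$ be the completion of the space of finite complex measures in the norm $\|\cdot\|_k$. It is a commutative Banach algebra with unit $\delta_0$. By continuity, $\mu(J)$ is defined for $\mu\in\A_1$, the map $\mu\mapsto\mu^+$ is a contraction from $\A_2$ to $\A_1$, and the $E_\xi$ are isometric automorphisms which commute with this map. Note that restriction to a half-line costs one power of $N+1$. This is why two algebras are needed.

In the next two lemmas, $\sigma=\rho*\rho$ for a symmetric probability measure $\rho$.

\begin{lemma}\label{lem:res}
The spectrum of $\sigma$ in $\A_2$ is contained in $[0,1]$. If the distance from $v\in\C$ to $[0,1]$ is at least $\eps>0$, then $\|(v\delta_0-\sigma)^{-1}\|_2\le C(\eps)$.
\end{lemma}

\begin{proof}
For real $h$ and $y$,
\[
 \frac{\delta_0+ih(\delta_y+\delta_{-y})/2}{\sqrt{1+h^2}}\in\E_1.
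\]
Indeed, take $p=q=(1,1)/\sqrt2$, $a=(0,y)$, $b=(0,-y)$ and the unitary matrix $A=(1+h^2)^{-1/2}\left(\begin{smallmatrix}1&ih\\ih&1\end{smallmatrix}\right)$. Convolve $j$ such measures and average each $y$ with respect to $\rho$. By symmetry of $\rho$,
\[
 \|(\delta_0+ih\rho)^j\|_2\le(j+1)^2(1+h^2)^{j/2}.
\]
Given $s\in\R$, let $N=\lfloor s^2\rfloor+1$ and $h=s/N$, so that $Nh^2\le1$. The measure $e^{ih\rho}-\delta_0-ih\rho$ has total variation at most $h^2$. By the binomial formula,
\[
 \|e^{is\rho}\|_2=\|(e^{ih\rho})^N\|_2\le(N+1)^2\bigl(\sqrt{1+h^2}+h^2\bigr)^N\le e^{3/2}(s^2+2)^2.
\]
Thus, for $\im w>0$, the integral $-i\int_0^\infty e^{isw}e^{-is\rho}ds$ converges to the inverse of $w\delta_0-\rho$, with a bound depending only on $\im w$. The case $\im w<0$ is similar, and for $|w|>1$ we have the Neumann series. So $\|(w\delta_0-\rho)^{-1}\|_2$ is bounded in terms of a lower bound for the distance from $w$ to $[-1,1]$. It remains to write $v\delta_0-\sigma=(w\delta_0-\rho)*(w\delta_0+\rho)$ with $w^2=v$.
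\end{proof}

For $x>0$, let $P_x\mu=\ind_{[0,x)}\mu^+$. An interval is a difference of two half-lines, so $P_x$ extends to a bounded operator from $\A_2$ to $\A_1$.

\begin{lemma}\label{lem:conc}
For $\mu\in\A_2$ we have $\|P_x(\sigma*\mu)\|_1\le4\sigma((-x,x))\|\mu\|_2$.
\end{lemma}

\begin{proof}
We may assume that $\mu$ is a measure. Let $Q=\sigma((-x,x))$, $[f]_1\le1$ and $g=\frac12(\ind_{(0,x)}+\ind_{[0,x)})f$, so that $[g]_2\le2$. In the notation of the proof of Proposition~\ref{prop:alg}, we need to show that $[g_\sigma]_2\le4Q$.

Let $Y,Y'$ be independent with law $\rho$. For $e$ as in~\eqref{eq:elem},
\[
 \int g_\sigma\,de=\sum_{i,j}p_iA_{ij}q_j\,\ex g(a_i+Y+b_j+Y').
\]
For $m\in\Z$, let $I_m=[mx,(m+1)x)$, $\alpha_{im}=\pr(a_i+Y\in I_m)$ and $\beta_{jm}=\pr(b_j+Y'\in I_m)$. Split each expectation according to the events $\{a_i+Y\in I_m,\ b_j+Y'\in I_{m'}\}$. Since $g$ vanishes outside $[0,x)$, only pairs with $m+m'\in\{-1,0\}$ contribute. The contribution of such a pair is
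\[
 \ex\sum_{i,j}(p_i\alpha_{im})A_{ij}(q_j\beta_{jm'})\,g(a_i'+b_j').
\]
Here the $a_i'$ and $b_j'$ are independent, and they have the laws of $a_i+Y$ and $b_j+Y'$ conditioned to lie in $I_m$ and $I_{m'}$, respectively (arbitrary laws if the condition has probability zero). This contribution is at most $2(N+1)^2s_ms'_{m'}$ in modulus, where
\[
 s_m^2=\sum_i|p_i|^2\alpha_{im}^2,\qquad(s_m')^2=\sum_j|q_j|^2\beta_{jm}^2.
\]
By symmetry of $\rho$, we have $\sum_m\alpha_{im}^2\le\pr(|Y-Y'|<x)=Q$. Hence $\sum_ms_m^2\le Q$, and likewise $\sum_m(s_m')^2\le Q$. The Cauchy--Schwarz inequality gives $|\int g_\sigma\,de|\le4Q(N+1)^2$.
\end{proof}

\section{Estimates of $u_z(x)$}\label{sec:u}

Fix $r>0$. For $z\in\C\setminus(-\infty,0]$, the function $g_z(v)=-\log(1-v+vz/r)$ is holomorphic near $[0,1]$. By Lemma~\ref{lem:res} and holomorphic functional calculus, we can define
\[
 D_z=g_z(\sigma_r)\in\A_2,\qquad w_z=\sqrt{z/r}\,\exp(D_z^+)\in\A_1,\qquad W_z(y)=w_z((-\infty,y)).
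\]
All three depend holomorphically on $z$. The function $W_z$ is a uniform limit of distribution functions of measures on $[0,\infty)$. Hence it is bounded and left-continuous, and it vanishes on $(-\infty,0]$.

For $z=s\in(0,r]$, the power series of $g_z(\sigma_r)$ converges in total variation. By taking Fourier transforms, we see that its sum is the measure $D$ in~\eqref{eq:factor}. Therefore, for such $z$,
\begin{equation}\label{eq:u}
 u_z(x)=\int_{[0,x)}W_z(x-y)\,m_r(dy).
\end{equation}
The right-hand side is holomorphic in $\C\setminus(-\infty,0]$, and we use it to define $u_z(x)$ there. By uniqueness of analytic continuation, this extension agrees with~\eqref{eq:bd} for all $z>0$ and does not depend on $r$. For the same reason, $u_{\bar z}=\overline{u_z}$ and
\begin{equation}\label{eq:lw}
 w_z(\R)=1,\qquad\laplace W_z(\xi)=\frac{\ph(\xi,z)}{\xi\ph(\xi,r)},\qquad\re\xi>0.
\end{equation}

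\begin{lemma}\label{lem:u}
If $x>0$, $z\ne0$ and $|\Arg z|\le\theta<\pi$, then
\begin{align}
 |u_z(x)|&\le C(\theta)\min\bigl(1,\sqrt{|z|}\,V(x)\bigr),\label{eq:u0}\\
 |u_z(x)-\sqrt z\,V(x)|&\le C(\theta)|z|V(x)^2,\label{eq:u1}\\
 |1-u_z(x)|&\le\frac{C(\theta)}{|z|V(x)^2}.\label{eq:u2}
\end{align}
\end{lemma}

\begin{proof}
Choose $r=|z|$. The functions $g_z(v)$ and $g_z(v)/v$ are holomorphic and bounded by $C(\theta)$ in a neighbourhood of $[0,1]$ which depends only on $\theta$. Fix a contour around $[0,1]$ in this neighbourhood. By Cauchy's formula and Lemma~\ref{lem:res}, we have $D_z=\sigma_r*\tilde D_z$ with $\|\tilde D_z\|_2\le C(\theta)$. So $|W_z|\le\|w_z\|_1\le C(\theta)$, and $|u_z(x)|\le C(\theta)u_r(x)$. Together with Proposition~\ref{prop:v}, this proves~\eqref{eq:u0}.

By Lemma~\ref{lem:conc} and~\eqref{eq:levy}, $\|P_xD_z\|_1\le C(\theta)u_r(x)$. For $y\le x$, the elements $\exp(\mu^+)$ and $\exp(P_x\mu)$ take the same value on $(-\infty,y)$. This is clear for measures $\mu$, and it extends to $\A_2$ by continuity. As $u_r(x)\le1$, we obtain
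\[
 |W_z(y)-\sqrt{z/r}|\le\exp(\|P_xD_z\|_1)-1\le C(\theta)u_r(x),\qquad0<y\le x.
\]
By~\eqref{eq:u}, $|u_z(x)-\sqrt{z/r}\,u_r(x)|\le C(\theta)u_r(x)^2$. Now~\eqref{eq:u1} follows from Proposition~\ref{prop:v}.

To prove~\eqref{eq:u2}, we first show that
\begin{equation}\label{eq:second}
 \|2w_z-E_\xi w_z-E_{-\xi}w_z\|_1\le C(\theta)\Psi(\xi)/r,\qquad\xi>0.
\end{equation}
Define $\Phi(\eta)=\sqrt{z/r}\exp((g_z(\sigma_r+\eta))^+)$, using the same contour. By Lemma~\ref{lem:res} and the Neumann series, $\Phi$ is a holomorphic map from a ball $\|\eta\|_2<\eps(\theta)$ to $\A_1$, bounded by $C(\theta)$. Taylor's formula gives, in this ball,
\[
 \|2\Phi(0)-\Phi(\eta_+)-\Phi(\eta_-)\|_1\le C(\theta)\bigl(\|\eta_++\eta_-\|_2+\|\eta_+\|_2^2+\|\eta_-\|_2^2\bigr).
\]
Take $\eta_\pm=E_{\pm\xi}\sigma_r-\sigma_r$. Using total variation and the Cauchy--Schwarz inequality, we bound each of the three terms on the right by $2(1-\hat\sigma_r(\xi))\le2\Psi(\xi)/r$. If $2\Psi(\xi)/r<\eps(\theta)^2$, then $\Phi(\eta_\pm)=E_{\pm\xi}w_z$, and~\eqref{eq:second} follows. Otherwise it follows from $\|w_z\|_1\le C(\theta)$.

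Next, for a measure $\mu$ and $y>0$, let
\[
 \mu'(ds)=\frac{s^2}{s^2+y^2}\,\mu(ds)=\frac12\int_0^\infty(2\mu-E_\xi\mu-E_{-\xi}\mu)(ds)\,ye^{-y\xi}d\xi.
\]
Then $\mu([y,\infty))=2\mu'([y,\infty))-\int_y^\infty2y^2v^{-3}\mu'([v,\infty))dv$, and so
\[
 |\mu([y,\infty))|\le\frac32\int_0^\infty\|2\mu-E_\xi\mu-E_{-\xi}\mu\|_1\,ye^{-y\xi}d\xi.
\]
This inequality extends to $\mu\in\A_1$ by continuity. For $\mu=w_z$, it gives $|1-W_z(y)|\le C(\theta)\Psi^*(1/y)/r$, by~\eqref{eq:lw}, \eqref{eq:second} and~\eqref{eq:doubling}. Finally, split the integral in
\[
 1-u_z(x)=\int_{[0,\infty)}(1-W_z(x-y))\,m_r(dy)
\]
at $y=x/2$. We get $|1-u_z(x)|\le C(\theta)(\Psi^*(2/x)/r+1-u_r(x/2))$. This implies~\eqref{eq:u2}, by~\eqref{eq:levy}, \eqref{eq:doubling} and Proposition~\ref{prop:v}.
\end{proof}

\section{Construction of $F_\lambda(x)$}\label{sec:f}

In this section we assume~\eqref{eq:mon}, and we let $z$ approach the negative half-line. For $r>0$ and $0\le\Arg z<\pi$, define
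\begin{gather*}
 \ell_z(\zeta)=\log\frac{z+\Psi(\zeta)}{r+\Psi(\zeta)},\qquad k_z(y)=\frac1\pi\int_0^\infty\sin(\zeta y)\,\ell_z'(\zeta)\,d\zeta,\\
 B_z(y)=\sqrt{|z|/r}\sup_{\re\xi=1/y}\exp\left(-\frac1\pi\int_0^\infty\re\frac{\xi}{\xi^2+\zeta^2}\,\re\ell_z(\zeta)\,d\zeta\right).
\end{gather*}
Note that $|\ell_z'|\le c\Psi'/(1+\Psi)^2$ is integrable. When $\re\xi=1/y$, the kernel $\re(\xi/(\xi^2+\zeta^2))$ takes values in $(0,y]$, and its integral over $\zeta>0$ is $\pi/2$.

The first identity below is a complex version of the familiar integral equation for infinitely divisible laws on $[0,\infty)$; see~\cite{svh}. It turns an $L^2$ bound into a pointwise one.

\begin{lemma}\label{lem:volterra}
For $y>0$,
\begin{gather}
 yW_z(y)=\int_0^y(1+k_z(y-s))W_z(s)\,ds,\label{eq:volterra}\\
 \int_0^\infty e^{-2s/y}|W_z(s)|^2ds\le\tfrac32\,yB_z(y)^2,\label{eq:l2}\\
 |W_z(y)|\le4\Bigl(1+\sup_{[0,y]}|k_z|\Bigr)B_z(y).\label{eq:point}
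\end{gather}
\end{lemma}

\begin{proof}
Let $H(\xi)=\xi\laplace W_z(\xi)$. By~\eqref{eq:lw} and integration by parts,
\begin{equation}\label{eq:h}
 H(\xi)=\sqrt{\frac zr}\exp\left(-\frac1\pi\int_0^\infty\frac{\xi\ell_z(\zeta)}{\xi^2+\zeta^2}\,d\zeta\right)=\exp\left(-\frac1\pi\int_0^\infty\arctan\frac\xi\zeta\;\ell_z'(\zeta)\,d\zeta\right).
\end{equation}
Hence $-H'/H=\laplace k_z$, and $-(\laplace W_z)'=(1/\xi+\laplace k_z)\laplace W_z$. This proves~\eqref{eq:volterra} for almost all $y$. It holds for all $y$, since both sides are left-continuous.

The function $\im\ell_z=\Arg(z+\Psi)$ is non-increasing and takes values in $[0,\pi)$. So $\omega(d\zeta)=-\pi^{-1}\im\ell_z'(\zeta)d\zeta$ is a positive measure of mass at most $1$. Let $\re\xi=1/y$. In the first expression in~\eqref{eq:h}, we integrate by parts only the term with $\im\ell_z$, and we use $e^{2i\arctan(\xi/\zeta)}=(\zeta+i\xi)/(\zeta-i\xi)$. By Jensen's inequality,
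\[
 \frac{|H(\xi)|^2}{B_z(y)^2}\le\exp\left(\int_0^\infty\log\left|\frac{\zeta+i\xi}{\zeta-i\xi}\right|\omega(d\zeta)\right)\le1+\int_0^\infty\frac{2|\xi|}{|\zeta-i\xi|}\,\omega(d\zeta).
\]
Both $|\xi|^{-2}$ and $|\zeta-i\xi|^{-2}$ have integral $\pi y$ along the line $\re\xi=1/y$. By the Cauchy--Schwarz inequality, the integral of $|H(\xi)/\xi|^2$ along this line is at most $3\pi yB_z(y)^2$. Plancherel's theorem gives~\eqref{eq:l2}. Consequently $y^{-1}\int_0^y|W_z|\le e\sqrt{3/2}\,B_z(y)$, and~\eqref{eq:point} follows from~\eqref{eq:volterra}.
\end{proof}

\begin{corollary}\label{cor:arc}
If $0\le\Arg z<\pi$, then $|u_z(x)|\le C(\pi-\Arg z)^{-2/3}u_{|z|}(x)$.
\end{corollary}

\begin{proof}
Take $r=|z|$ and $d=\cos(\frac12\Arg z)$. As $s$ runs over $[0,\infty)$, the ratio $|z+s|/(r+s)$ decreases from $1$ to $d$, and then it increases to $1$. Hence $B_z\le d^{-1/2}$ and $\pi|k_z|\le\int_0^\infty|\ell_z'|\le\pi+2\log(1/d)$. Now use~\eqref{eq:point} and~\eqref{eq:u}.
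\end{proof}

The point of this corollary is that the singularity is integrable. Below, $\Psi(\infty)\in(0,\infty]$ is the limit of $\Psi$ at infinity.

\begin{lemma}\label{lem:boundary}
For $x>0$, the function $z\mapsto u_z(x)$ extends continuously from the upper half-plane to all points $-s$ with $s>0$, $s\ne\Psi(\infty)$. The boundary values $u_{-s}(x)$ have the following properties.
\begin{enumerate}
\item[(a)] They are real when $s>\Psi(\infty)$.
\item[(b)] For $\lambda>0$, the function
\[
 F_\lambda(x)=\sqrt{\frac{\lambda^2\psi'(\lambda^2)}{\psi(\lambda^2)}}\,\im u_{-\Psi(\lambda)}(x)
\]
is continuous on $(0,\infty)$ and satisfies~\eqref{eq:lf}.
\item[(c)] The function $s\mapsto|u_{-s}(x)|/s$ is integrable near $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r=1$. For $b>0$, let
\[
 K_z=\int_0^b|\ell_z(\zeta)|\,d\zeta,\qquad L_z=|\ell_z(b)|+\int_b^\infty|\ell_z'(\zeta)|\,d\zeta.
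\]
Integration by parts over $(0,b)$ gives $\pi|k_z(y)|\le L_z+yK_z$. Furthermore, we have $B_z(y)\le\sqrt{|z|}\exp(L_z/2+yK_z/\pi)$. By~\eqref{eq:point},
\begin{equation}\label{eq:local}
 |W_z(y)|\le4\sqrt{|z|}\,e^{L_z+yK_z}.
\end{equation}

Fix $s>0$, $s\ne\Psi(\infty)$, and choose $b$ with $s\notin[\Psi(b),\Psi(\infty)]$. Let $z\to-s$ with $\im z>0$. Then $L_z$ stays bounded, and $\ell_z$ converges almost everywhere. Moreover, $\ell_z$ stays bounded in $L^2(0,b)$. This is clear when $s>\Psi(\infty)$. Otherwise $\re z=-\Psi(\lambda)$ with $\lambda$ in a compact subset of $(0,b)$, and~\eqref{eq:mon} gives $|z+\Psi(\zeta)|\ge c|\zeta-\lambda|$ on $(0,b)$. Thus $\ell_z$ converges in $L^1(0,b)$, and boundedly on $[b,\infty)$. In particular, for $\xi>0$, $\ph(\xi,z)$ has a limit $\ph(\xi,-s)$.

By~\eqref{eq:local} and~\eqref{eq:volterra}, the functions $W_z$ are uniformly bounded on bounded sets, and equicontinuous on compact subsets of $(0,\infty)$. (For the latter, write the integral in~\eqref{eq:volterra} as a convolution. The same integration by parts shows that $k_z$ converges locally uniformly, because $\ell_z'$ converges in $L^1(b,\infty)$.) By~\eqref{eq:l2} and~\eqref{eq:lw}, every subsequential limit of $W_z$ has Laplace transform $\ph(\xi,-s)/(\xi\ph(\xi,1))$ for all $\xi>0$. So the limit is unique. By~\eqref{eq:u} and dominated convergence, $u_z(x)$ has a limit $u_{-s}(x)$, which is again given by~\eqref{eq:u}, and
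\[
 \laplace u_{-s}(\xi)=\ph(\xi,-s)/\xi,\qquad\xi>0.
\]
This proves the first statement. It also proves~(a), as $1-\Psi/s>0$ for $s>\Psi(\infty)$.

Continuity of $u_{-s}$ on $(0,\infty)$ follows from~\eqref{eq:u} if $m_1$ has no atoms there. For $r>1$, \eqref{eq:factor} gives $m_1=m_r*w$ for a probability measure $w$ on $[0,\infty)$, which has no atoms in $(0,\infty)$ by~\eqref{eq:volterra}. So for $x>0$ we have $m_1(\{x\})\le m_r(\{x\})$, and this tends to $0$ as $r\to\infty$.

To identify the boundary value, we follow the proof of Theorem~4.1 in~\cite{kmr:sup}. Write $1-\Psi(\zeta)/\Psi(\lambda)=(1-\zeta^2/\lambda^2)/\psi_\lambda(\zeta^2)$, where $\psi_\lambda>0$. For Brownian motion $\ph(\xi,z)=\sqrt z/(\sqrt z+\xi)$, with boundary value $\lambda/(\lambda-i\xi)$ at $-\lambda^2$. Therefore,
\[
 \ph(\xi,-\Psi(\lambda))=\frac{\lambda(\lambda+i\xi)}{\lambda^2+\xi^2}\exp\left(\frac1\pi\int_0^\infty\frac{\xi\log\psi_\lambda(\zeta^2)}{\xi^2+\zeta^2}\,d\zeta\right).
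\]
Taking imaginary parts gives~\eqref{eq:lf}, and so~(b).

For~(c), choose $b$ with $bx\le1/4$ and $\Psi(b)\le1$. Then $L_z$ is bounded for $|z|\le\Psi(b)/2$. For $0<s<\Psi(b)/2$, we pass to the limit in~\eqref{eq:local} and apply Jensen's inequality:
\[
 |u_{-s}(x)|\le c\sqrt s\exp\left(\frac1{4b}\int_0^b\log\frac1{|\Psi(\zeta)-s|}\,d\zeta\right)\le\frac{c\sqrt s}{b}\int_0^b\frac{d\zeta}{|\Psi(\zeta)-s|^{1/4}}.
\]
Since $\int_0^1s^{-1/2}|a-s|^{-1/4}ds$ is bounded for $a\in[0,1]$, (c) follows.
\end{proof}

\section{First passage times}\label{sec:fpt}

\begin{proof}[Proof of Theorem~\ref{th:general}(a)]
The extension of $u_z(x)$ was constructed in Section~\ref{sec:u}. Let $\Gamma_\theta$ be the contour which runs along rays from $e^{-i\theta}\infty$ to $0$, and then to $e^{i\theta}\infty$. By~\eqref{eq:u0}, the integral
\[
 p(t)=\frac1{2\pi i}\int_{\Gamma_\theta}e^{tz}u_z(x)\,\frac{dz}z
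\]
converges absolutely for $|\Arg t|<\theta-\pi/2$. It defines a holomorphic function there, and it can be differentiated under the integral sign. For $r>0$, the same bound justifies the use of Fubini's and Cauchy's theorems in
\[
 \int_0^\infty e^{-rt}p(t)\,dt=\frac1{2\pi i}\int_{\Gamma_\theta}\frac{u_z(x)}{z(r-z)}\,dz=\frac{u_r(x)}r.
\]
Hence $p(t)=\pr(\tau_x>t)$ for almost all $t>0$. One side is continuous and the other is monotone, so they agree for all $t>0$. As $u_{\bar z}=\overline{u_z}$, we obtain~\eqref{eq:ray}. Letting $\theta\to\pi$ gives the extension to $\re t>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fpt}]
The function $F_\lambda$ exists by Lemma~\ref{lem:boundary}(b), and it is determined by its Laplace transform. Fix $n$, $t$, $x$, and let $\theta=2\pi/3$. For $s>0$, let $\gamma_s$ go from $-s$ to $se^{i\theta}$ along the circle $|z|=s$ in the upper half-plane, and then along the ray to $e^{i\theta}\infty$. Define
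\[
 R(s)=\frac1\pi\im\int_{\gamma_s}z^{n-1}e^{tz}u_z(x)\,dz.
\]
On $\gamma_s$ we have $|e^{tz}|\le e^{-t|z|/2}$. By Corollary~\ref{cor:arc} and dominated convergence, $R$ is continuous on $(0,\infty)$, and the arc contributes at most $Cs^ne^{-ts/2}u_s(x)$. Together with~\eqref{eq:ray}, this shows that
\[
 R(0^+)=\frac{d^n}{dt^n}\pr(\tau_x>t),\qquad R(\infty)=0.
\]
If $0<s_1<s_2$ and $\Psi(\infty)\notin[s_1,s_2]$, then Lemma~\ref{lem:boundary} and Cauchy's theorem give
\begin{equation}\label{eq:cut}
 R(s_1)-R(s_2)=\frac1\pi\int_{s_1}^{s_2}(-s)^ne^{-ts}\im u_{-s}(x)\,\frac{ds}s.
\end{equation}
When $\Psi$ is bounded, Lemma~\ref{lem:boundary}(a) shows that $R$ is constant on $(\Psi(\infty),\infty)$. By continuity, $R(\Psi(\infty))=0$. So $R(\Psi(b))\to0$ as $b\to\infty$, whether or not $\Psi$ is bounded.

In~\eqref{eq:cut}, take $s_2=\Psi(b)$ and let $s_1\to0^+$. The limiting integral converges absolutely by Lemma~\ref{lem:boundary}(c). Substituting $s=\psi(\lambda^2)$ and using Lemma~\ref{lem:boundary}(b), we get
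\[
 (-1)^n\bigl(R(0^+)-R(\Psi(b))\bigr)=\frac2\pi\int_0^b\sqrt{\frac{\psi'(\lambda^2)}{\psi(\lambda^2)}}\,(\psi(\lambda^2))^ne^{-t\psi(\lambda^2)}F_\lambda(x)\,d\lambda.
\]
It remains to let $b\to\infty$.
\end{proof}

\begin{remark}
The proof gives a universal bound for the truncation error. For $n=0$ and $t\Psi(b)\ge1$, cutting the integral in~\eqref{eq:fpt} at $\lambda=b$ changes it by at most $Ce^{-t\Psi(b)/2}$.\qed
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:est}]
Take $\theta=5\pi/6$, and let $t\ne0$ be complex with $|\Arg t|\le\pi/6$. Then $|e^{tz}|\le e^{-|tz|/2}$ on $\Gamma_\theta$. By Hankel's formula, $(2\pi i)^{-1}\int_{\Gamma_\theta}e^{tz}z^{-1/2}dz=1/\sqrt{\pi t}$. Hence, by~\eqref{eq:u1},
\[
 \left|p(t)-\frac{V(x)}{\sqrt{\pi t}}\right|\le CV(x)^2\int_0^\infty e^{-|t|s/2}ds\le\frac{CV(x)^2}{|t|}.
\]
Next, replace the part of $\Gamma_\theta$ in $|z|<1/|t|$ by the arc $|z|=1/|t|$, $|\Arg z|\le\theta$, and call the new contour $\Gamma'$. This does not change $p(t)$, and $(2\pi i)^{-1}\int_{\Gamma'}e^{tz}z^{-1}dz=1$. By~\eqref{eq:u2},
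\[
 |1-p(t)|\le\frac C{V(x)^2}\int_{\Gamma'}\frac{|e^{tz}|}{|z|^2}\,|dz|\le\frac{C|t|}{V(x)^2}.
\]
For real $t>0$, the disc with centre $t$ and radius $t/2$ lies in the sector considered above. Cauchy's estimates on this disc give~\eqref{eq:large} and~\eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:est}]
The relative error in~\eqref{eq:large} is at most $C(n)V(x)/\sqrt t$. By Proposition~\ref{prop:v}, this gives the limit, the lower bound, and the upper bound for $t\ge V(x)^2$. For $t<V(x)^2$, the upper bound is trivial if $n=0$, and it follows from~\eqref{eq:small} if $n\ge1$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Subordinate Brownian motions}\label{ss:sbm}

Theorem~\ref{th:fpt} applies to Brownian motion with Gaussian jumps, $\Psi(\xi)=a\xi^2+1-e^{-\xi^2}$ with $a\ge0$, whose jumps are not completely monotone. It also covers the examples in Section~7 of~\cite{kmr} which violate~\eqref{eq:old}. For instance, for $\Psi(\xi)=\xi^2/(1+\xi^2)$ it reads
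\[
 \pr(\tau_x>t)=\frac2\pi\int_0^\infty\frac{\sin(\lambda x)+\lambda\cos(\lambda x)}{\lambda(1+\lambda^2)}\,e^{-t\lambda^2/(1+\lambda^2)}d\lambda.
\]

Let $\psi$ be a complete Bernstein function. By Theorem~1.1 in~\cite{k:spec}, we have $F_\lambda(x)=\sin(\lambda x+\vartheta_\lambda)-G_\lambda(x)$, where $\vartheta_\lambda\in[0,\pi/2)$ and $G_\lambda$ is completely monotone. Since $\laplace F_\lambda>0$, we get $\int_0^\infty G_\lambda\le1/\lambda$, and so $0\le G_\lambda(x)\le1/(\lambda x)$. Thus, for large $\lambda$, $|F_\lambda(x)|\le2$, and $F_\lambda(x)\ge1/4$ whenever $\lambda x\in[\pi/6,\pi/3]+2\pi\Z$. For $n=0$ the remaining factor in~\eqref{eq:fpt} decreases with $\lambda$. Hence the integral converges absolutely if and only if the second condition in~\eqref{eq:old} holds with $t_0=t$. For $\psi(\xi)=\log(1+\log(1+\log(1+\xi)))$ this fails for every $t$, and the improper integral is needed.

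\subsection{Sharpness of the error term}\label{ss:sharp}

Let $\Psi(\xi)=\xi^2+\xi^2/(1+\xi^2)$ and $h(r)=(r+2\sqrt r+2)^{1/2}$. Factorising the rational function $r+\Psi$, we obtain
\[
 \ph(\xi,r)=\frac{\sqrt r\,(1+\xi)}{\xi^2+h(r)\xi+\sqrt r},\qquad\frac{u_r(x)}{\sqrt r}=x+\frac{1-h(r)}2\,x^2+O(x^3)
\]
as $x\to0^+$. The same expansion with $r=0$ holds for $V(x)$. Let $\Delta(t,x)=\pr(\tau_x>t)-V(x)/\sqrt{\pi t}$. Then
\[
 \lim_{x\to0^+}\int_0^\infty(e^{-t}-e^{-4t})\,\frac{\Delta(t,x)}{V(x)^2}\,dt=\frac{\sqrt{10}-\sqrt2}4-\frac{\sqrt5-\sqrt2}2\ne0.
\]
By~\eqref{eq:large} and dominated convergence, there is $t>0$ for which $\Delta(t,x)$ is not $o(V(x)^2/t)$ as $x\to0^+$.

\subsection{Irregular example}

We prove Theorem~\ref{th:general}(b) by a Baire category argument. For a symmetric probability measure $\nu\ne\delta_0$, consider the process with $\Psi=1-\hat\nu$, and let
\[
 \Lambda(\nu)=\sup_{0<\delta\le1}\delta\,|u_{-1+i\delta}(1)|.
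\]

\emph{Step 1.} If $\pr(\tau_1>t)=\int_0^\infty e^{-ts}\gamma(ds)$ for all $t>0$, then $\Lambda(\nu)<\infty$. Indeed, split the integral at $1/2$ and $2$, and take Laplace transforms in $t$; their sum is $u_z(1)/z$. By integration by parts, the first part is bounded in $t$, and its transform is holomorphic outside $[-1/2,0]$. The transform of the second part is bounded by $c/|\im z|$. The third part is bounded, because the other two are, and it is $O(e^{-2t})$ as $t\to\infty$, again by integration by parts. So its transform is holomorphic for $\re z>-2$. The claim follows.

\emph{Step 2.} Let $\mathcal P$ be the set of symmetric probability measures $\nu$ on the rationals such that $\nu-(\delta_1+\delta_{-1})/2$ has total variation norm less than $1$. With this norm, $\mathcal P$ is an open subset of a complete metric space. For $z>0$, $u_z(1)$ is continuous in $\nu$. By~\eqref{eq:u0} and Vitali's theorem, the same is true for all $z\in\C\setminus(-\infty,0]$. So the sets $\{\Lambda>N\}$ are open. If they are dense, then Baire's theorem gives $\nu$ with $\Lambda(\nu)=\infty$, and Step~1 completes the proof.

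It is therefore enough to show that $\Lambda$ is unbounded in every neighbourhood of a finitely supported $\nu_0\in\mathcal P$. Dilate the space by an integer $L\ge2$, so that $\nu_0$ lives on $\Z$ and the barrier is at $L$. From now on we write $\mu(j)$ for $\mu(\{j\})$, and we regard Fourier transforms of measures on $\Z$ as functions on $[-\pi,\pi]$.

\emph{Step 3.} We first make the Fourier transform vanish on an interval. Since $|\hat\nu_0(\alpha)-\cos(L\alpha)|<1$, the function $\hat\nu_0$ has a zero $\alpha_0\in(0,\pi/L)\subseteq(0,\pi/2)$. Fix a smooth $\chi_0:\R\to[0,1]$, supported in $[-2,2]$ and equal to $1$ exactly on $[-1,1]$. For small $h>0$, let $\chi(\alpha)=\chi_0((|\alpha|-\alpha_0)/h)$ and $I=\{\chi=1\}$.

The function $\chi\hat\nu_0$ has $L^1$ norm $O(h^2)$, and its second derivative has $L^1$ norm $O(1)$. So its $j$-th Fourier coefficient is $O(\min(h^2,j^{-2}))$. The $j$-th coefficient of $g(\alpha)=h\max(1-|\alpha|/h,0)^2$ is
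\[
 \frac2{\pi j^2}\left(1-\frac{\sin(jh)}{jh}\right)
\]
(and $h^2/(3\pi)$ for $j=0$), which is comparable with $\min(h^2,j^{-2})$. Hence, for a large $c$ independent of $h$,
\[
 \hat\nu=\frac{(1-\chi)\hat\nu_0+cg}{1+ch}
\]
defines a symmetric probability measure $\nu$ on $\Z$, with $\nu(1)>0$, at distance $O(h)$ from $\nu_0$. The zero set of $\hat\nu$ is the union of $I$ and a finite set.

\emph{Step 4.} Next we perturb a small fraction $\eta\in(0,1)$ of the jumps, on many different scales. Let $\kappa=\frac12\nu+\frac12\nu(1)(\delta_1-\delta_{-1})\ge0$. Consider a random triple $(K,S,U)$. Here $U$, called the label, is uniform on $(0,1)$ and independent of $(K,S)$, and
\[
 \pr(K=j,S=-1)=\kappa(j),\qquad\pr(K=j,S=1)=\kappa(-j).
\]
Then $K$ has law $\nu$. For an integer $N\ge2$, let $\nu_N$ be the law of the jump
\[
 K+S\,N^{-\lceil N(1-U)\rceil}\ind_{\{U>1-\eta\}}.
\]
It is a symmetric law on the rationals, within distance $2\eta$ of $\nu$. Let $u_z^N$ and $m_r^N$ correspond to $\nu_N$. For $v\in[0,1]$, define sequences $D_v$ and $R_v$ on $\Z$ by
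\[
 \hat D_v=-\log(1+z-v\hat\nu),\qquad\hat R_v=\frac{\hat\kappa}{1+z-v\hat\nu}.
\]
We claim that for $z\in\C\setminus(-\infty,0]$,
\begin{equation}\label{eq:limit}
 \lim_{N\to\infty}\frac{u_z^N(L)}{\sqrt z}=\sum_{m=0}^{L-1}e^{D_1^+}(m)+\int_{1-\eta}^1\sum_{j=1}^LR_v(j)\,e^{D_v^+}(L-j)\,dv.
\end{equation}
Here $e^{D_v^+}(m)$ is $e^{D_v(0)/2}$ times a polynomial in $D_v(1),\dots,D_v(m)$. So the right-hand side is holomorphic in $z$. By~\eqref{eq:u0} and Vitali's theorem, we may assume that $z=r>0$.

Take a Poisson process of finite lists of independent copies of $(K,S,U)$, in which lists of length $n\ge1$ have total intensity $n^{-1}(1+r)^{-n}$. Add up the jumps in each list. By Spitzer's identity, which is~\eqref{eq:bd} with the logarithm expanded in powers of $\hat\nu_N$, the sum of the positive parts of these totals has law $m_r^N$.

Call a list \emph{active} if the sum of its $K$'s is positive, or if this sum is zero and the entry with the largest label has $S=1$. There are finitely many entries, and as $N\to\infty$ the perturbation with the largest label dominates the others. So the indicator of the event that the above sum is less than $L$ converges almost surely. It tends to $1$ exactly in the following two cases:
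\begin{enumerate}
\item[(i)] the $K$'s in the active lists add up to less than $L$;
\item[(ii)] they add up to $L$, and the largest label in these lists exceeds $1-\eta$ and has $S=-1$.
\end{enumerate}
By symmetry, active lists have total intensity $\frac12\log(1+1/r)$. Those with all labels below $v$, counted according to the sum of the $K$'s, have intensity $(D_v+\log(1+r)\delta_0)^+$. Hence, with probability $\sqrt r\,e^{D_v^+}(m)$, all labels in active lists are below $v$ and their $K$'s add up to $m$. For $v=1$ this gives the probability of~(i).

The lists whose $K$'s add up to $j$, and whose largest label lies in $dv$ and has $S=-1$, have intensity
\[
 \sum_{n\ge1}(1+r)^{-n}v^{n-1}(\kappa*\nu^{*(n-1)})(j)\,dv=R_v(j)\,dv.
\]
They are active exactly when $j\ge1$. Mecke's formula now gives the probability of~(ii), and~\eqref{eq:limit} follows.

\emph{Step 5.} Let $z=-1+i\delta$, $l=\log(1/\delta)$ and $\delta\to0^+$. Then $1+z-v\hat\nu$ equals $i\delta$ on $I$, and it has a non-zero limit almost everywhere outside $I$. All estimates below are uniform in $v\in[1-\eta,1]$. We have $D_v(j)=O(l)$ and $R_v(j)=O(1/\delta)$. On $I$ we have $\hat\kappa(\alpha)=i\nu(1)\sin\alpha$, so dominated convergence gives
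\[
 \frac{D_v(1)}l\to a:=\frac1{2\pi}\int_I\cos\alpha\,d\alpha>0,\qquad i\delta R_v(1)\to b:=\frac{\nu(1)}{2\pi}\int_I\sin^2\alpha\,d\alpha>0.
\]
It follows that the integrand in~\eqref{eq:limit} equals
\[
 e^{D_v(0)/2}\,\frac{b\,(al)^{L-1}}{i\delta\,(L-1)!}\,(1+o(1)).
\]
The number $e^{D_v(0)/2}$ has modulus in $[2^{-1/4},\delta^{-1/2}]$ and argument in $[-\pi/2,0]$. Thus, for small $\delta$, the integral has modulus at least $c\,l^{L-1}/\delta$ with $c>0$, while the first sum in~\eqref{eq:limit} is $O(l^{L-1}/\sqrt\delta)$. Since $L\ge2$,
\[
 \lim_{\delta\to0^+}\lim_{N\to\infty}\delta\,|u^N_{-1+i\delta}(L)|=\infty.
\]
Undo the dilation, and recall that $h$ and $\eta$ can be arbitrarily small. We see that $\Lambda$ is unbounded in every neighbourhood of $\nu_0$, and Theorem~\ref{th:general}(b) is proved.\qed

\end{document}
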